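\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\header}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\Place}{\textsf{Place}}
\newcommand{\Geo}{\mathrm{Geo}}
\SetKwProg{Proc}{procedure}{}{}

\title{Optimal Dynamic Subset Sampling with a Single Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{subset sampling}, each of $n$ elements $x$ has a probability $p(x)$,
and a query must return a set $T$ that contains every $x$ independently with
that probability. Yi, Wang and Wei proved that insertions, deletions and
changes of probability can be supported in constant time, with $O(1+\mu)$
expected query time for $\mu=\sum_x p(x)$, and with linear preprocessing time
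and space.

We give a short, self-contained proof of their theorem. The elements stand in a
queue, and the element in position $i$ knows in which of the next $i$ samples,
if any, it first appears. Drawing such times in advance is the idea behind the
sampler of Bhattacharya, Kiss, Sidford and Wajc. Looking ahead only as far as
one's own position is what lets us drop restarts, amortization and the fixed
ground set. The algorithm has one three-line subroutine, and its analysis is
one invariant. A query takes $O(1+|T|)$ time on every execution, and no bound
on $n$ is needed in advance.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ elements with probabilities $p(x)\in[0,1]$. A
\emph{query} asks for a random $T\subseteq S$ in which the events $x\in T$ are
independent and have probabilities $p(x)$. An \emph{update} inserts an element,
deletes one, or changes one probability. Flipping $n$ coins answers a query,
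but writing down the answer takes only $O(1+\mu)$ expected time, where
$\mu=\mathbb{E}|T|=\sum_{x\in S}p(x)$. The main theorem of Yi, Wang and
Wei~\cite[Theorem~2]{YWW} says that this query time is attainable together with
constant update time, $O(n)$ preprocessing time and $O(n)$ space. This paper
gives a simpler proof, through an algorithm that we call QueueSS.

\begin{table}[ht]
\centering\small
\caption{Dynamic subset sampling in linear space.}\label{tbl}
\begin{tabular}{llll}
\toprule
Algorithm & Query time & Update time & Ground set\\
\midrule
ODSS~\cite{YWW} & $O(1+\mu)$ expected & $O(1)$ & dynamic, known size bound\\
Huang--Wang~\cite{HW} & $O(1+\mu)$ expected & $O(1)$ amortized exp. & dynamic\\
SetSampler~\cite{BKSW} & $O(1+\mu)$ exp., amortized$^{*}$ & $O(1)$ & fixed\\
QueueSS & $O(1+|T|)$ always & $O(1)$ worst case & dynamic\\
\bottomrule
\end{tabular}

\smallskip
$^{*}$Described as amortized in~\cite[Section~2]{YWW}.
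\end{table}

\subsection{Concrete Applications}

Subset sampling is the inner loop of cascade simulation in influence
maximization, where an active vertex reaches its neighbors independently. Graph
propagation and epidemic simulation use it in the same way; see~\cite{YWW}. It
is also used to round dynamic fractional matchings~\cite{BKSW}. In such uses an
update may depend on earlier samples, and our analysis allows this.

\subsection{Motivations and Contributions}

\header{Motivations.}
The proof in~\cite{YWW} needs two rounds of grouping, conditional sampling
inside a group, a lookup table, and a scheme for changing the number of groups.
The simplest earlier solution we know is SetSampler~\cite{BKSW}, which avoids
all of these by scheduling future samples. However, its query bound is
amortized and its ground set is fixed at initialization. To get the full
theorem from it by standard means, one must deamortize it, and then rebuild it
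in the background as $n$ changes while queries and updates continue.

\header{Contributions.}
We show that neither layer is needed. Each element owns one future query and
schedules nothing beyond it. This one rule has three consequences.
\begin{itemize}
\item Exactly one schedule expires at each query, so there is no restart and
nothing to amortize.
\item No element has looked past the end of the queue, so an insertion just
appends a slot.
\item Only its owner can be scheduled in the last slot, so a deletion can remove
that slot after moving a single element.
\end{itemize}
The only fact about distributions that we use is that the first head in a
sequence of coin flips is geometric. The only estimate is $\mathbb{E}|T|=\mu$.

\section{Preliminary}\label{sec:pre}

Write $\Geo(p)$ for the position of the first head in a sequence of independent
coins, each showing heads with probability $p$. It equals $\infty$ for $p=0$ and
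$1$ for $p=1$. Otherwise it can be drawn by inversion~\cite{Dev}: if $U$ is
uniform on $(0,1]$, then
\[
 g=1+\left\lfloor\frac{\log U}{\log(1-p)}\right\rfloor
 \quad\text{satisfies}\quad
 \Pr[g>j]=\Pr\left[U\le(1-p)^j\right]=(1-p)^j
 \quad (j=0,1,\ldots).
\]

\header{The ODSS Method.}
Building on the static sampler of Bringmann and Panagiotou~\cite{BP},
ODSS~\cite{YWW} rounds probabilities up to powers of two and groups equal
values. Deciding which groups contain a candidate is a subset sampling problem
of size $O(\log n)$. A second round leaves size $O(\log\log n)$, which is solved
by a table. Huang and Wang~\cite{HW} independently took a similar route.

\header{The SetSampler Method.}
This is the closest earlier work~\cite[Theorem~5.2 and Appendix~B]{BKSW}. Each
element draws the next query in which it will appear and is filed under that
query. It draws again once it has been reported or its probability has changed.
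All elements share one calendar of $n$ queries, which is rebuilt when it runs
out.\footnote{This account of the internals of SetSampler is from memory. No
proof below depends on it.} We take the idea of drawing and filing the next
appearance from this method. Our contribution is to replace the shared calendar
by the ownership rule.

\header{Remark.}
Like SetSampler, QueueSS keeps random choices between operations. Its user may
react to all earlier answers, but may not inspect its memory. ODSS draws afresh
at each query and would tolerate such inspection, although its theorem does not
assert this. Also, SetSampler is implemented on a word RAM with bounded
precision, whereas we work in the model of~\cite{YWW}. We do not count that
difference as a simplification.

\subsection{Other Related Work}

Storing next-event times is the principle of the next reaction method of Gibson
and Bruck~\cite{GB}. Filing such times in an array of lists is the principle of
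calendar queues~\cite{Brown}, and Sanft and Othmer~\cite{SO} combine the two.
Refreshing one item per step and filling a hole with the last array entry are
folklore. Gan et al.~\cite{GUWWZ} solve a more general, parameterized problem
with a three-level hierarchy and a lookup table.

\section{Algorithm}\label{sec:alg}

\subsection{Optimal Dynamic Subset Sampling by a Queue}

\header{The Structure.}
We keep a clock $t$, initially $0$, and a queue of $n$ \emph{slots} numbered
$t+1,\ldots,t+n$. Slot $t+j$ stands for the $j$-th query from now. Each slot $s$
has an \emph{owner} $o(s)\in S$ and a \emph{bucket} $B(s)$, which is a doubly
linked list of elements. Every element $x$ owns exactly one slot $d(x)$, its
\emph{deadline}. It lies in at most one bucket and keeps a pointer to its list
node.

\header{Placing an Element.}
The subroutine $\Place(x,s)$ of Algorithm~\ref{alg:query} makes $x$ the owner of
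slot $s$ and draws its next appearance. If this falls after $s$, it is
forgotten.

\header{Answering a Query.}
The answer is the front bucket. The owner of the front slot goes to the back of
the queue, and the reported elements draw again.

\begin{algorithm}[ht]
\caption{QueueSS: placement and queries}\label{alg:query}
\Proc{$\Place(x,s)$}{
  $o(s)\gets x$; $d(x)\gets s$; unlink $x$ from its bucket, if any\;
  draw $g\sim\Geo(p(x))$\;
  \lIf{$g\le s-t$}{append $x$ to $B(t+g)$}
}
\Proc{$\mathsf{Query}()$}{
  \lIf{$n=0$}{\Return $\emptyset$}
  $t\gets t+1$; $T\gets$ a copy of $B(t)$; $z\gets o(t)$\;
  append an empty slot $t+n$; $\Place(z,t+n)$\;
  \lForEach{$x\in T$}{$\Place(x,d(x))$}
  remove slot $t$; \Return $T$\;
}
\end{algorithm}

\subsection{Update Operations}

Each update calls $\Place$ once, as shown in Algorithm~\ref{alg:update}. A
deletion hands the slot of the deleted element to the owner of the last slot.
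Preprocessing inserts the $n$ elements into an empty structure.

\begin{algorithm}[ht]
\caption{QueueSS: updates}\label{alg:update}
\Proc{$\mathsf{Insert}(x,q)$}{
  $p(x)\gets q$; $n\gets n+1$; append an empty slot $t+n$; $\Place(x,t+n)$\;
}
\Proc{$\mathsf{Modify}(x,q)$}{
  $p(x)\gets q$; $\Place(x,d(x))$\;
}
\Proc{$\mathsf{Delete}(x)$}{
  $y\gets o(t+n)$; $\Place(y,d(x))$\;
  unlink $x$ from its bucket, if any; remove slot $t+n$; $n\gets n-1$\;
}
\end{algorithm}

For example, let $t=0$, let $x_i$ own slot $i$ for $i=1,\ldots,4$, and let
$B(1)=\{x_3\}$ and $B(2)=\{x_4\}$. A query returns $\{x_3\}$. Then $x_1$ takes
the new slot $5$ and draws for slots $2$ to $5$, while $x_3$ draws for slots $2$
and $3$. If $x_2$ is deleted next, $x_1$ takes over slot $2$ and draws for that
slot alone, and slot $5$ disappears. Throughout, $x_4$ stays in $B(2)$.

\section{Theoretical Analysis}\label{sec:analysis}

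We use the model of~\cite{YWW}. Memory access, arithmetic, rounding, logarithms
and drawing a uniform number from $[0,1]$ take constant time, and a word holds a
probability or an address. (As noted in~\cite{GUWWZ}, this is a form of real
RAM.) As with the dynamic arrays of~\cite{YWW}, an uninitialized block of memory
is allocated or freed in constant time. An update names its element by a pointer
to its record.

The \emph{history} consists of the operations requested and the answers returned
so far. The user may choose each operation from the history and from private
random bits. We condition on those bits throughout.

\begin{theorem}\label{thm}
Conditioned on the history, each query of QueueSS returns a set $T$ that
contains every $x\in S$ independently with probability $p(x)$. The query takes
$O(1+|T|)$ time, and hence $O(1+\mu)$ expected time. Every insertion, deletion
and change of probability takes $O(1)$ worst-case time. Preprocessing takes
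$O(n)$ time, and the space is $O(n)$ for the current number $n\ge1$ of elements.
\end{theorem}

The proof uses two lemmas. For the first, imagine that $\Place(x,s)$ throws away
any coins that $x$ holds and flips a new one for each slot $t+1,\ldots,s$, with
heads probability $p(x)$. It then files $x$ under the first head, or nowhere if
there is none. By the definition of $\Geo$, this does not change the
distribution of the execution. The coins exist only in the analysis.

\begin{lemma}\label{lem:inv}
Between operations the following hold.
\begin{enumerate}
\item[(a)] The map $d$ is a bijection from $S$ to $\{t+1,\ldots,t+n\}$ with
inverse $o$, and it is determined by the history.
\item[(b)] Each $x\in S$ holds one coin for each slot $t+1,\ldots,d(x)$. The
bucket $B(s)$ consists of the elements whose first head is at $s$.
\item[(c)] Conditioned on the history, all held coins are independent, and those
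of $x$ show heads with probability $p(x)$.
\end{enumerate}
\end{lemma}

The second lemma is the standard resizable array (see, e.g.,~\cite{BCDMS}). It
involves no probability, and we prove it only for completeness.

\begin{lemma}\label{lem:array}
An initially empty array, indexed by an interval of integers of current length
$\ell$, can be kept in $O(1+\ell)$ words so that reading an entry, appending at
the right end, and removing at either end take $O(1)$ worst-case time.
\end{lemma}

The proofs are in Appendix~\ref{app}.

\section{Conclusion}

Optimal dynamic subset sampling needs only a queue in which each element looks
ahead as far as its own position. The queue gains or loses one slot per
insertion or deletion and turns by one slot per query, so every operation is
charged only for the work it does itself.

\appendix
\section{Technical Details}\label{app}

\subsection{Proof of Lemma~\ref{lem:inv}}

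\begin{proof}
We use induction on the operations, starting from the empty structure. A call
$\Place(x,s)$ establishes (b) for $x$ with fresh coins, and changes no other
element's coins or bucket.

\emph{Updates.} An update reveals nothing, and the history determines which
element receives fresh coins, so (c) persists. For a modification, (a) and (b)
are immediate. For an insertion, the new slot lies beyond every old deadline, so
no old element needs a coin for it, and (a) and (b) persist. For a deletion,
only the owner $y$ of slot $t+n$ holds a coin for that slot, so
$B(t+n)\subseteq\{y\}$. Either $y=x$ leaves $S$, or $y$ is placed again with
deadline $d(x)<t+n$. In both cases the last bucket is empty when it is removed,
and the remaining elements own the slots $t+1,\ldots,t+n-1$. This gives (a)
and (b).

\emph{Queries.} Let $n\ge1$, and let $u$ be the front slot and $z$ its owner.
Every element holds a coin for $u$, and it is that element's first coin. So (b)
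gives
\begin{equation}\label{eq:T}
 T=\{x\in S:\text{ the coin of $x$ for slot $u$ shows heads}\}.
\end{equation}
The order in which $T$ is listed reveals nothing more, since it is the order of
its members' latest calls to $\Place$, and the history determines the sequence
of those calls. Thus the answer depends only on the history and the coins for
$u$. By (c), the coins for later slots remain independent, with the same
probabilities, when we also condition on the answer.

Now discard the coins for $u$. An element outside $T\cup\{z\}$ has a deadline
after $u$ and has lost only a tail, so its bucket is still correct. The elements
of $T\cup\{z\}$, a set determined by the new history, receive fresh coins for
slots after $u$. Hence $B(u)$ is empty when it is removed, and (b) and (c) hold.
The only change of deadline is that of $z$, from $u$ to $u+n$, which gives (a).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:array}}

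\begin{proof}
Keep entry $s$ in cell $s\bmod C$ of a buffer of capacity $C\ge\ell$, starting
with $C=4$. Divide the appends and removals into phases. A phase that starts
with $m$ entries lasts $\lfloor m/2\rfloor+1$ operations. It first allocates a
new buffer whose capacity is the power of two in $[4m+4,\,8m+8)$. During the
phase, reads use the old buffer and appends write to both. Each operation also
takes the next two of the $m$ initial indices and copies their entries, if
present, to the new buffer. At the end of the phase the new buffer holds every
entry, and the old one is freed.

The new buffer lives for two phases, during which
$m/4-3/2\le\ell\le 9m/4+5/2$. Its capacity is therefore always at least $\ell$,
and always $O(1+\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

\begin{proof}
Equation~\eqref{eq:T} and Lemma~\ref{lem:inv}(c) show that $T$ has the required
distribution given the history. In particular, $\mathbb{E}|T|=\mu$.

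Store pointers to the slots in the array of Lemma~\ref{lem:array}, so that
resizing moves no slot and no list node. Then $\Place$ takes constant time. An
update makes one call to $\Place$ and $O(1)$ other steps. A query makes at most
$|T|+1$ calls and $O(1+|T|)$ other steps. Preprocessing consists of $n$
insertions. There are $n$ element records, at most $n+1$ slots and at most $n$
list nodes, so the space is $O(n)$.

Finally, all integers fit in a word. The floor that defines $g$ is taken only
after checking that $\log U/\log(1-p)<s-t$. Slot numbers are used only through
differences of size $O(n)$ and residues modulo a power-of-two capacity, so on
$w$-bit words they and the clock can be stored modulo $2^w$.
\end{proof}

\end{document}
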